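# Impulse harvesting of a one-dimensional diffusion without shape assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the discounted impulse harvesting problem for a one-dimensional diffusion with no unimodality, concavity or differentiability assumption on the payoffs, and with an option to switch the system off. The value function and the optimal strategy come from a recursion, each step of which maximises an explicit function of three variables. We give necessary and sufficient conditions for the value to be finite and for an optimal strategy to exist, and a sharp bound on the number of harvesting targets. This extends the main theorem of Liu and Zervos and solves the switch-off problem they left open.

## 1. Known results and what is new

Liu and Zervos [LZ] consider a diffusion on $(0,\infty)$ with discount rate $r$ and running reward $h$. Harvesting from $x$ down to $y$ earns $K(x)-K(y)-c$. Put
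$$\mathcal Lf=\tfrac12\sigma^2f''+bf'-rf,\qquad \theta=(h+\mathcal LK)/r .$$
They assume that $0$ is inaccessible, that $\infty$ is natural, and that **$\theta$ strictly increases and then strictly decreases**. Their Theorem 10 shows that the value is attained or approached by a strategy with one trigger and one target, or by never acting. Their Remark 1 leaves open the problem in which the system may be switched off and $0$ is an entrance boundary.

The other closest results I know are the following.

- Sufficient conditions for a single threshold to be optimal appear in [A, AL, CS], and for the long-run average criterion in [HSZ].
- Bai and Paulsen [BP1, BP2] treat the dividend problem ($h=0$, linear $K$, absorption at $0$), again with unimodal $\theta$. They find two-level strategies.
- Wang, Xu and Yan [WXY, Introduction] report that some parameter cases of the dividend problem with two-valued drift and volatility remain unsolved, even without reinsurance.
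- For general payoffs, the value is characterised implicitly, as a limit of iterated stopping problems [E] or as a least superharmonic function [C]. Egami [E] also gives a geometric method for optimising trigger–target pairs.
- Avram, Palmowski and Pistorius [APP] construct multi-band dividend strategies recursively for spectrally negative Lévy processes.

**New results.**

1. Theorem 1 gives the value function with no shape assumption. The function $K$ need only be continuous, the coefficients may be discontinuous, and the fixed cost may depend on the target. The boundary $0$ may be natural, entrance or absorbing, and $\infty$ may be natural or entrance.
2. Theorem 2 decides, for each initial state, whether an optimal strategy exists, and gives one when it does.
3. Theorem 3 shows that $m$ targets suffice when $\theta$ has $m$ intervals of decrease and $0$ is inaccessible. This is sharp for every $m$.
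4. Theorem 4 solves the switch-off problem of [LZ]. Two regimes occur that are absent from [LZ]: switching off on both sides of an interval, and a three-threshold rule.

Theorems 1 and 2 also cover the two-valued dividend model without reinsurance, for all parameters.

The concave transformation used below is that of Dynkin and Dayanik–Karatzas [DK, D], applied to impulse control in [E]. Building bands from the bottom up is in the spirit of [APP]. Proposition 7 is a version of the characterisation in [C, E], proved here for completeness.

## 2. Setting and results

### 2.1 The problem

Let $I=(0,\infty)$. Between actions, $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$. Put $\Lambda_t=\int_0^t r(X_s)\,ds$. If $X$ reaches $0$ it is killed, and all functions vanish at the cemetery state. We assume:

**(H1)** The functions $b$ and $\sigma>0$ are Borel, and $b,\sigma,1/\sigma$ are locally bounded on $I$. Pathwise uniqueness holds, and $\infty$ is inaccessible.

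**(H2)** The functions $r,h$ are Borel and locally bounded on $I$, with $r\ge r_0>0$ and $h$ bounded below. The uncontrolled payoff $R(x)=\mathbb E_x\int_0^\infty e^{-\Lambda_t}h(X_t)\,dt$ is finite and has a finite limit $R(0)$ at $0$.

**(H3)** The functions $K$ and $c>0$ are continuous on $[0,\infty)$, and $\lambda_0\in[-\infty,\infty)$. If $0$ is accessible, then $K(0)+\lambda_0\le R(0)$.

At a state $x\in I$ the controller may take one of two actions:

- *harvest* to some $y\in(0,x)$, earning $K(x)-K(y)-c(y)$;
- *switch off*, earning $K(x)+\lambda_0$ and killing the process.

A strategy takes adapted actions, with payoffs $P_n$, at stopping times $\tau_n\to\infty$ that increase strictly while finite. Terms with $\tau_n=\infty$ are zero. The strategy is admissible if $\mathbb E_x\sum_n e^{-\Lambda_{\tau_n}}(1+P_n^-)<\infty$. This is the condition of [LZ], together with the requirement that losses be integrable, which makes the criterion well defined. Set
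$$J_x=\mathbb E_x\Big[\int_0^\infty e^{-\Lambda_t}h(X_t)\,dt+\sum_n e^{-\Lambda_{\tau_n}}P_n\Big],\qquad V(x)=\sup J_x .$$
Theorem 10 of [LZ] concerns $\lambda_0=-\infty$. Their open problem concerns $\lambda_0=h(0)/r(0)-c$.

Let $\psi$ and $\varphi$ be the positive solutions of $\mathcal Lf=0$ such that, for hitting times $T_x,T_y$,
$$\mathbb E_xe^{-\Lambda_{T_y}}=\psi(x)/\psi(y),\qquad \mathbb E_ye^{-\Lambda_{T_x}}=\varphi(y)/\varphi(x)\qquad(x<y).$$
The function $\psi$ increases strictly to $\infty$, and $\varphi$ decreases strictly. If $0$ is inaccessible then $\varphi(0+)=\infty$; otherwise $\psi(0+)=0$ [BS, Ch. II]. Write $\psi(0)=\psi(0+)$.

The assumptions of [LZ] imply (H1)–(H3). Only the existence of $R(0)$ needs comment. At a natural boundary it is [LZ, Lemma 1(ii)]. At an entrance boundary, $|h|\le Cr$ near $0$, so for small $x<p$,
$$|R(x)-R(p)\psi(x)/\psi(p)|\le C\,(1-\psi(x)/\psi(p)).$$
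Since $\psi(0)>0$, Cauchy's criterion applies.

Define
$$g=K-R,\qquad u_f=f-g,\qquad \kappa=\max\Big\{0,\limsup_{x\to\infty}\frac{g(x)}{\psi(x)}\Big\}.$$
Then $g$ is continuous on $[0,\infty)$, and (H3) gives
$$\limsup_{x\downarrow0}\,(g(x)+\lambda_0)/\varphi(x)\le0. \tag{1}$$

### 2.2 The recursion

A *line* is a function $H=A\psi+B\varphi$, with *slope* $A$ and *intercept* $B$. If $B=0$, it extends continuously to $0$.

**Cycles.** A *$\lambda$-cycle* is a triple $0\le a\le y<x<\infty$ for which some line $H$ with $A,B\ge0$ satisfies
$$u_H(x)=u_H(y)-c(y)\ge\lambda,\qquad\begin{cases}u_H(a)=\lambda&\text{if }a>0,\\ B=0&\text{if }a=0.\end{cases} \tag{2}$$
If $a>0$, this forces $a<y$. The line is determined by the triple:
$$A=\frac{g(x)-g(y)-c(y)+t\,(g(a)+\lambda)}{\psi(x)-\psi(y)+t\,\psi(a)},\quad t=\frac{\varphi(y)-\varphi(x)}{\varphi(a)},\quad B=\frac{g(a)+\lambda-A\psi(a)}{\varphi(a)}. \tag{3}$$
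When $a=0$, omit the terms containing $t$ and set $B=0$. A cycle describes harvesting repeatedly from $x$ to $y$ until the state falls to $a$, where $K(a)+\lambda$ is collected.

**Envelopes.** For $A\ge\kappa$, let $M_{\beta,\lambda,A}$ be the infimum of all lines that have slope at least $A$, have nonnegative intercept, and dominate $g+\lambda$ on $(\beta,\infty)$. We call these its *defining lines*. Explicitly,
$$M_{\beta,\lambda,A}(x)=\inf_{s\ge A}\{s\psi(x)+B_{\beta,\lambda}(s)\varphi(x)\},\qquad B_{\beta,\lambda}(s)=\sup_{p>\beta}\frac{(g(p)+\lambda-s\psi(p))^+}{\varphi(p)}. \tag{4}$$

**Recursion.** Start with $\beta_0=0$ and the given $\lambda_0$. Given $(\beta_n,\lambda_n)$, put
$$A_{n+1}=\kappa\vee\sup\{\text{slopes of }\lambda_n\text{-cycles with }a\ge\beta_n\}. \tag{5}$$

- If one of these cycles has slope $A_{n+1}$, choose any such cycle, with $y>0$ if possible. Call it $(\alpha_{n+1},\gamma_{n+1},\beta_{n+1})$ and its line $H_{n+1}$. Put $\lambda_{n+1}=u_{H_{n+1}}(\beta_{n+1})\ge\lambda_n$.
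- Otherwise stop, and put $N=n$ and $\alpha_{N+1}=\beta_{N+1}=\infty$.

If the recursion never stops, put $N=\infty$.

**Theorem 1 (value function).** *Assume (H1)–(H3). If*
$$A^\circ:=\sup_{0\le y<x}\frac{g(x)-g(y)-c(y)}{\psi(x)-\psi(y)}$$
*is infinite, then $V\equiv\infty$. Otherwise $V$ is finite, $\infty>A_1\ge A_2\ge\cdots$, and $\beta_n\to\infty$ if $N=\infty$. Moreover,*
$$V=R+M_{\beta_n,\lambda_n,A_{n+1}}\quad\text{on }(\beta_n,\beta_{n+1}]\cap I,\qquad 0\le n\le N,$$
*and $V=R+H_n$ on $(\alpha_n,\beta_n]$ for $1\le n\le N$.*

When $V$ is finite, write $v=V-R$ and $u=u_v=V-K$. Define
$$S_n=\{x\in I\cap[\beta_n,\alpha_{n+1}]:u(x)=\lambda_n\},\qquad S=\bigcup_nS_n,\qquad \bar s=\sup S,$$
with $\bar s=0$ if $S$ is empty.

The *band strategy* waits outside $S$, switches off on $S_0$, and harvests to $\gamma_n$ on $S_n$ for $n\ge1$. If $\gamma_1=0$ and $\lambda_1=\lambda_0$, it switches off on $S_1$.

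**Theorem 2 (optimal strategies).** *Let $A^\circ<\infty$. An optimal strategy from $x$ exists if and only if neither of the following holds:*

1. *$N\ge1$, $\gamma_1=0$, $\lambda_1>\lambda_0$ and $A_1>0$;*
2. *$N<\infty$, $A_{N+1}>0$ and $x>\bar s$.*

*If $\gamma_1=A_1=0$, never acting is optimal. In every other case of existence, the band strategy is optimal.*

The proof also gives $\varepsilon$-optimal strategies in the two exceptional cases.

For the next two theorems, assume in addition that $b,\sigma,r$ are continuous and $g\in C^2(I)$. Put $\theta=\mathcal Lg/r$. Under the assumptions of [LZ] these conditions hold, and $\theta$ is the function in Section 1.

**Theorem 3 (number of bands).** *Suppose $I$ splits into finitely many intervals on which $\theta$ is monotone, and $\theta$ is nondecreasing on all but $m$ of them. Then $V$ is finite if and only if $\kappa<\infty$. In that case:*

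- *both $N$ and the number of bounded components of $I\setminus S$ are at most $m$ (at most $m+1$ if $0$ is accessible);*
- *$A_{N+1}=\kappa$.*

*For every $m\ge1$ there are data with $N=m$ that satisfy all assumptions of [LZ] except strict unimodality.*

**Theorem 4 (switching off).** *Let $0$ be inaccessible, $c$ constant, and $\limsup_{x\to\infty}g/\psi\in[0,\infty)$. Let $\theta$ be nondecreasing on $(0,\xi]$ and nonincreasing on $[\xi,\infty)$. For arbitrary $\lambda_0$, put*
$$U=M_{0,\lambda_0,\kappa}-g,\qquad c^*=\sup_{0<y\le x}\,(U(y)-U(x)).$$

*(a) The set $I\setminus S$ is a single, possibly empty, interval $(\alpha,\beta)$. Either $N=0$, $V=K+U$, and the band strategy only switches off; or $N=1$ and*
$$V=\begin{cases}K+\lambda_0&\text{on }(0,\alpha_1],\\ R+H_1&\text{on }(\alpha_1,\beta_1),\\ K+\lambda_1&\text{on }[\beta_1,\infty).\end{cases}$$

*(b) If $c<c^*$, then $N=1$. If $c>c^*$, then $N=0$. If $c=c^*$, then $V=K+U$.*

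*(c) Suppose the monotonicity is strict, and $\lambda_0<\theta(\xi)$ is close enough to $\theta(\xi)$. Then $0<c^*<\infty$, and $0<\alpha<\beta<\infty$ for every $c$. For $c<c^*$ one has $\lambda_1>\lambda_0$.*

The hypotheses of Theorem 4 hold under those of [LZ], since there $R/\psi\to0$ at infinity [LZ, Section 3]. For $\lambda_0=-\infty$, their four cases are: $N=1$ with $\gamma_1>0$; $N=1$ with $\gamma_1=0$; $N=0$ with $\kappa=0$; and $N=0$ with $\kappa>0$.

In part (c) with $c<c^*$, the optimal rule has three thresholds: switch off below $\alpha_1$, and harvest from above $\beta_1$ down to $\gamma_1$. With $c>c^*$, it switches off on both sides of $(\alpha,\beta)$.

## 3. The least supersolution

The map $F=\psi/\varphi$ is an increasing bijection of $I$. Put $\hat f=(f/\varphi)\circ F^{-1}$, so that a line becomes $z\mapsto Az+B$. Call $f$ *excessive* if $f\ge0$ and $\hat f$ is concave. A *tangent* of $f$ at $p$ is a line $L\ge f$ with $L(p)=f(p)$.

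We use three standard facts [DK, D].

- If $\tau$ is the exit time from $(p,q)$, where $0<p<x<q<\infty$, then $\mathbb E_x[e^{-\Lambda_\tau}f(X_\tau)]$ is the value at $x$ of the line that agrees with $f$ at $p$ and $q$.
- If $f$ is excessive, then $e^{-\Lambda}f(X)$ is a supermartingale for the uncontrolled process. Nonnegative constants are excessive.
- If the coefficients are continuous and $f$ is $C^2$ near a point, then $\hat f''\circ F$ and $\mathcal Lf$ have the same sign there.

**Lemma 5.** *Let $f$ be excessive.*

*(a) Its tangents have nonnegative slope and intercept. The ratio $f/\varphi$ is nondecreasing. The ratio $f/\psi$ is nonincreasing, and its limit at $\infty$ is the infimum of the slopes of the tangents.*

*(b) If $L$ is a tangent at $p$, then $L-f$ is nondecreasing on $[p,\infty)$.*

*Proof.* Part (a) lists elementary properties of nonnegative concave functions on $(0,\infty)$.

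For (b), let $p\le y<x$, and let $L_1$ be a tangent at $y$, with $L_1=L$ if $y=p$. Compared with $L$, it has no larger slope and no smaller intercept. Since $\psi$ increases and $\varphi$ decreases, $L-L_1$ is nondecreasing. Hence
$$(L-f)(x)\ge(L-L_1)(x)\ge(L-L_1)(y)=(L-f)(y).\qquad\square$$

The *$f$-defect* of a harvest from $x$ to $y$ is $u_f(x)-u_f(y)+c(y)$. The $f$-defect of switching off at $x$ is $u_f(x)-\lambda_0$. A *supersolution* is an excessive $f$ for which all defects are nonnegative, that is,
$$u_f\ge\lambda_0,\qquad u_f(x)\ge u_f(y)-c(y)\quad(0<y<x). \tag{6}$$

**Lemma 6.** *Let $f$ be excessive. If the $f$-defects $D_n$ of the actions of an admissible strategy are almost surely nonnegative, then*
$$J_x+\mathbb E_x\sum_ne^{-\Lambda_{\tau_n}}D_n\le R(x)+f(x). \tag{7}$$

*Proof.* The function $w=R+f$ is bounded below, and $w(X_{\tau_n-})=P_n+D_n+w(X_{\tau_n})$. Put $Y_0=w(x)$ and
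$$Y_n=\int_0^{\tau_n}e^{-\Lambda_t}h(X_t)\,dt+\sum_{j\le n}e^{-\Lambda_{\tau_j}}(P_j+D_j)+e^{-\Lambda_{\tau_n}}w(X_{\tau_n}).$$
The process is uncontrolled between actions. The strong Markov property, applied to $R$, and optional sampling, applied to $f$, give $\mathbb EY_{n+1}\le\mathbb EY_n$. The $Y_n$ have a common integrable lower bound, so Fatou's lemma gives (7). $\square$

**Proposition 7.** *If a supersolution exists, then $V-R$ is the least supersolution. Otherwise $V\equiv\infty$.*

*Proof.* Lemma 6 gives $V\le R+f$ for every supersolution $f$.

Call a strategy *elementary* if it is obtained from "never act" and, when $\lambda_0>-\infty$, "switch off now" by finitely many operations of two kinds:

- wait until exit from an interval $(p,q)$ around the current state, with $0<p<q<\infty$, then follow an elementary strategy from the exit point;
- harvest now to $y$, then follow an elementary strategy from $y$.

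Two simultaneous actions are merged into one, which saves $c(y)$. Elementary strategies are admissible.

Let $f_0(x)\in[0,\infty]$ be the supremum of $J_x-R(x)$ over elementary strategies. The first operation gives $f_0(x)\ge\mathbb E_x[e^{-\Lambda_\tau}f_0(X_\tau)]$ for all such exit times. So $f_0$ is either identically infinite, or finite and excessive. In the finite case, switching off and the second operation give (6). Since $R+f_0\le V$, the result follows. $\square$

## 4. Proof of Theorem 1

Fix $\delta>0$ such that the oscillation of $g$ on $[0,\delta]$ is less than $\min_{[0,\delta]}c$.

**Lemma 8 (comparison).** *Let $f$ be a supersolution, and let $(a,y,x)$ be a $\lambda$-cycle whose line $H$ has slope $A$. If $a>0$, assume $u_f(a)\ge\lambda$. Then:*

*(a) $f\ge H$ on $(a,x]$;*

*(b) if $a>0$, every tangent of $f$ at a point $p\le y$ has slope at least $A$;*

*(c) $x>\delta$ and $A\le f(x)/\psi(x)\le f(\delta)/\psi(\delta)$.*

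*Proof.* Suppose $a=0$, and put $s=f(x)/\psi(x)$. Then $f\ge s\psi$ on $(0,x]$. For $0<z<x$,
$$g(x)-g(z)-c(z)\le f(x)-f(z)\le s(\psi(x)-\psi(z)).$$
Letting $z\to y$ gives $s\ge A$, which proves (a).

Suppose $a>0$, and let $L$ be a tangent at $p\le y$. Then $L(a)\ge f(a)\ge H(a)$. By Lemma 5(b), (6) and (2),
$$L(x)-L(y)\ge f(x)-f(y)\ge H(x)-H(y). \tag{8}$$
If $L-H$ had negative slope, it would have positive intercept, because $(L-H)(a)\ge0$. It would then be strictly decreasing, contrary to (8). This proves (b), and shows that $L\ge H$ on $[a,\infty)$.

Taking $p=y$ gives $f(y)\ge H(y)$. Then (8) gives $f(x)\ge H(x)$, and concavity gives (a).

For (c), suppose $x\le\delta$. Then (2) gives $H(y)>H(x)$. This is impossible if $a=0$, since $H=A\psi$. If $a>0$, then (2) also gives $H(y)>H(a)$. But the exit formula gives $H(y)\le\max\{H(a),H(x)\}$, since $H\ge0$. So $x>\delta$. The remaining inequalities follow from (a) and Lemma 5(a). $\square$

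**The finiteness criterion.** If $A^\circ<\infty$, then $(A^\circ)^+\psi+C$ is a supersolution for a large constant $C$. Indeed, the second inequality in (6) holds for all $0\le y<x$, and its case $y=0$ yields the first.

Conversely, each nonnegative ratio in the definition of $A^\circ$ is the slope of a $(-\infty)$-cycle $(0,y,x)$. If a supersolution exists, Lemma 8(c) bounds these slopes. Proposition 7 now proves the criterion.

From here on $A^\circ<\infty$, and $v$ is the least supersolution. By (6), $v-g$ is bounded below on $[1,\infty)$. Hence
$$\kappa\le\lim_{x\to\infty}v(x)/\psi(x)<\infty. \tag{9}$$

**Lemma 9 (envelopes).** *Let $\kappa\le A<\infty$ and $M=M_{\beta,\lambda,A}$. Assume either $(\beta,\lambda)=(0,\lambda_0)$, or $\beta>0$ and $u_M(\beta)=\lambda$.*

*(a) $M$ is excessive and $M/\psi\to A$ at $\infty$. Also $M_{\beta,\lambda,A'}\to M$ pointwise as $A'\downarrow A$.*

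*(b) On each component $(a,p)$ of $\{x>\beta:u_M(x)>\lambda\}$, $M$ equals a line $L$ with slope at least $A$ and nonnegative intercept. If $a>0$, then $u_L(a)=\lambda$. If $a=0$, the intercept is $0$. If $p=\infty$, the slope is $A$.*

*Proof.* By (1) and the definition of $\kappa$, $B_{\beta,\lambda}(s)<\infty$ for every $s>\kappa$. So $M$ is finite and excessive, with asymptotic slope $A$. Also $M\le M_{\beta,\lambda,A'}\le M+(A'-A)\psi$. This proves (a).

Near a point of $(a,p)$, replace $\hat M$ by a short chord. The resulting function is excessive, dominates $A\psi$, and dominates $g+\lambda$ on $(\beta,\infty)$. Its tangents are defining lines, so it is at least $M$. Thus $\hat M$ is locally affine, and $M$ is a line on $(a,p)$.

It remains to treat $a=0$. Given $\varepsilon>0$, (1) gives $g+\lambda_0\le\varepsilon\varphi$ near $0$. Elsewhere $g+\lambda_0\le s\psi$ for large $s$. So $M\le s\psi+\varepsilon\varphi$. Hence $\hat M(0+)=0$, and the intercept vanishes. $\square$

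### The induction

We prove the theorem together with the following statement, for $1\le n\le N$.

> $(\mathrm P_n)$: $v=H_n$ on $(\alpha_n,\beta_n]$, and the function $v_n$ equal to $v$ on $(0,\beta_n]$ and to $H_n$ on $[\beta_n,\infty)$ is a supersolution.

Fix $n\ge0$, and assume $(\mathrm P_n)$ if $n\ge1$. Write
$$A=A_{n+1},\qquad\lambda=\lambda_n,\qquad M=M_{\beta_n,\lambda,A},\qquad A_0=\infty.$$
Below, "cycle" means a $\lambda$-cycle with $a\ge\beta_n$.

We have $u\ge\lambda$ on $I\cap[\beta_n,\infty)$. For $n=0$ this is part of (6). For $n\ge1$ it follows from (6) as $y\downarrow\gamma_n$, and the same argument applied to $v_n$ gives $u_{H_n}\ge\lambda$ on $[\beta_n,\infty)$. So Lemma 8 applies to $v$ and $v_n$ with every cycle.

**Step 1: $A$ is finite and $A\le A_n$.** For $n=0$, use Lemma 8(c) and (9). For $n\ge1$, apply Lemma 8(b) to $v_n$ and its tangent $H_n$, and recall that $\kappa\le A_n$.

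For $n\ge1$ and $A\le A'\le A_n$, the line $H_n$ is therefore a defining line of $M_{\beta_n,\lambda,A'}$. That envelope equals $g+\lambda$ at $\beta_n$, so Lemma 9 applies to it.

**Step 2: $v\le M$ on $(\beta_n,\infty)$.** We first show
$$u_M(x)\ge u_M(y)-c(y)\qquad(\beta_n<y<x). \tag{10}$$
If $A=A_n$, then $M=H_n$ on $[\beta_n,\infty)$, and (10) follows from $(\mathrm P_n)$.

Otherwise take $A'\in(A,A_n)$ and put $G=M_{\beta_n,\lambda,A'}$. Suppose (10) fails for $G$ at some $y$. Let $x>y$ be the first point with $u_G(x)=u_G(y)-c(y)$. Then $u_G>u_G(x)\ge\lambda$ on $[y,x)$. So $[y,x)$ lies in one component $(a,p)$ of Lemma 9(b). The triple $(a,y,x)$ is then a cycle of slope at least $A'>A$, contrary to (5). Letting $A'\downarrow A$ proves (10).

Let $\tilde v$ equal $v$ on $(0,\beta_n]$ and $M$ on $(\beta_n,\infty)$. It is excessive: when $n\ge1$, both pieces lie below $H_n$ and meet it at $\beta_n$. For $0<y\le\beta_n<x$,
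$$u(y)-c(y)\le u(\beta_n)=\lambda\le u_M(x).$$
Together with (10) and $\lambda\ge\lambda_0$, this shows that $\tilde v$ is a supersolution. Hence $v\le\tilde v$.

**Step 3: a cycle attains $A$.** Write the chosen cycle as $(\alpha,\gamma,\beta)$, with line $H$. Every defining line of $M$ has slope at least $A$. It also dominates $H$ at $\alpha$ if $\alpha>0$, and has no smaller intercept if $\alpha=0$. So $M\ge H$ on $(\alpha,\infty)$. We claim that equality holds.

Since $u_H(\gamma)>\lambda$, some component $(a,p)$ of Lemma 9(b) contains $\gamma$, or has $a=0$ if $\gamma=0$. Let $L$ be its line. Then $u_L(\gamma)-c(\gamma)\ge\lambda$.

If $p<\infty$, then $u_L(p)=\lambda$. By the intermediate value theorem there is $x\in(\gamma,p]$ such that $(a,\gamma,x)$ is a cycle with line $L$. So $L$ has slope at most $A$. By Lemma 9(b), its slope is exactly $A$, whether $p$ is finite or not.

All slopes of the concave function $\hat M$ are at least $A$, so $M=L$ on $(a,\infty)$. Also $L=H+\eta\varphi$ for some $\eta\ge0$. If $\gamma=0$, both intercepts vanish, so $\eta=0$. If $\gamma>0$, then (10) at $(y,x)=(\gamma,\beta)$ reads $\eta(\varphi(\beta)-\varphi(\gamma))\ge0$, so again $\eta=0$. Thus $H$ is a tangent of $M$, which proves the claim.

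Lemma 8(a) now gives $v\ge M$ on $(\alpha,\beta]$. At a point of $(\beta_n,\alpha]$, every tangent of $v$ has slope at least $A$ by Lemma 8(b). It is therefore a defining line, so $v\ge M$ there too.

With Step 2, $v=M$ on $(\beta_n,\beta]$. Moreover $\tilde v=v_{n+1}$, which proves $(\mathrm P_{n+1})$.

**Step 4: no cycle attains $A$.** It suffices to prove $\lim_{x\to\infty}v/\psi\ge A$. Then every tangent of $v$ is a defining line, so $v\ge M$.

If $A=\kappa$, use (9). Otherwise take cycles $(a_k,y_k,x_k)$ with lines $L_k=s_k\psi+B_k\varphi$ and $s_k\to A$. We claim that $x_k\to\infty$. Lemma 8(c) then finishes the step.

Suppose instead that $x_k$ is bounded along a subsequence. By Lemma 8, $x_k>\delta$ and $B_k\le v(x_k)/\varphi(x_k)$. So we may assume $(a_k,y_k,x_k,B_k)\to(a,y,x,B)$. If $a>0$, or if $a_k=0$ infinitely often, then (2) passes to the limit, with $y<x$ because $c>0$.

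In the remaining case, $0<a_k\to0$ and $n=0$. Then (1) and (3) give $B=0$. Also
$$c(y_k)\le u_{L_k}(y_k)-u_{L_k}(a_k)\le s_k(\psi(y_k)-\psi(a_k))-g(y_k)+g(a_k),$$
which forces $y>0$. So (2) again passes to the limit. In each case a cycle attains $A$, a contradiction.

**Step 5: $N=\infty$.** If $\beta_n$ were bounded, then $\gamma_n$ and $\beta_n$ would have a common limit in $I$. This contradicts $u(\gamma_n)-u(\beta_n)=c(\gamma_n)$, since $u$ and $c>0$ are continuous. Theorem 1 is proved. $\square$

## 5. Proof of Theorem 2

By Theorem 1 and Lemma 9, $S$ is closed in $I$, and $v$ is a line on each component of $I\setminus S$. That line has intercept $0$ on a component adjacent to $0$, and slope $A_{N+1}$ on an unbounded component. Each interval $(\alpha_n,\beta_n)$, $1\le n\le N$, is a component.

**Existence.** If $\gamma_1=A_1=0$, then $v\le v_1=0$, and never acting is optimal.

Otherwise, suppose neither exception holds. The band strategy is then well defined, by pasting strong solutions as in [LZ, Theorem 5]. All its actions have zero $v$-defect.

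The controlled process never crosses a point of $S$ upwards. So it uses only finitely many targets, all outside $S$. Hence $\mathbb Ee^{-r_0\tau_n}\le\rho^{n-1}$ for some $\rho<1$. The payoffs are bounded, so the strategy is admissible.

On each component visited, $v$ is a bounded line. If the process can be killed at $0$ from that component, then $v(0+)=0$. So $e^{-\Lambda}v(X)$ is a bounded martingale between actions. In the proof of Lemma 6 we therefore have $\mathbb EY_n=V(x)$ for all $n$. The last term of $Y_n$ tends to $0$ in mean. Thus (7) is an equality, and $J_x=V(x)$.

**Non-existence.** By (7), an optimal strategy almost surely uses only actions with zero $v$-defect. Call such actions *tight*. By Lemma 6, it suffices to find an excessive $f$ with $f(x)<v(x)$ for which every tight action has nonnegative $f$-defect.

*Exception 2.* Let $z>\bar s$, so that $u(z)>\lambda_N$. We check that no action at $z$ is tight.

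- Switching off is not tight, since $\lambda_N\ge\lambda_0$.
- A harvest to $y\le\bar s$ is not tight, since $u(y)-c(y)\le u(\bar s)=\lambda_N$.
- A tight harvest to $y>\bar s$ would make $(\bar s,y,z)$ a $\lambda_N$-cycle of slope $A_{N+1}$. The recursion would then not have stopped.

Take $f=0$ if $\bar s=0$, and otherwise
$$f=\min\{v,\ v(\bar s)\varphi/\varphi(\bar s)\}.$$
Then $f=v$ on $(0,\bar s]$. Since $A_{N+1}>0$, we have $f<v$ on $(\bar s,\infty)$.

*Exception 1.* Here $u\ge\lambda_1>\lambda_0$ on $I$, so switching off is never tight. Let
$$q=\sup\{p:v=A_1\psi\text{ on }(0,p]\}\ge\beta_1.$$
There is no tight harvest from a state $z\le q$. Such a harvest would give a maximising cycle $(0,y,z)$ with $y>0$, which the recursion would have preferred. If $q=\infty$, take $f=0$.

Suppose $q<\infty$. Then $v$ is not a line near $q$, so $q\in S_n$ for some $n\ge1$. There is no tight harvest from $q$, so $n=1$ and
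$$u(y)-c(y)<u(q)=\lambda_1\qquad(0<y\le q).$$
By continuity this inequality holds on $(0,p]$ for some $p>q$. Since $u\ge\lambda_1$, every tight harvest has its target above $p$.

Let $s\psi+B\varphi$ be a tangent of $v$ at $p$. Then $B>0$, since otherwise $v=A_1\psi$ on $(0,p]$. Put
$$f=s\psi\ \text{ on }(0,p],\qquad f=v-B\varphi\ \text{ on }[p,\infty).$$
This function is excessive and strictly smaller than $v$ everywhere. A tight harvest from $z$ to $y$ has $f$-defect $B(\varphi(y)-\varphi(z))>0$. $\square$

**Nearly optimal strategies.** Suppose only exception 1 holds. Replace the target $0$ by a small $\varepsilon>0$. Its defect $\lambda_1-u(\varepsilon)+c(\varepsilon)$ tends to $0$, and $\rho$ can be chosen independently of $\varepsilon$. Since (7) is still an equality, the payoffs tend to $V(x)$.

Under exception 2, there are $x_k\to\infty$ from which one can earn at least $R(x_k)+(A_{N+1}-o(1))\psi(x_k)$:

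- If $A_{N+1}=\kappa$, choose $x_k$ with $g(x_k)/\psi(x_k)\to\kappa$. Harvest to $1$ and never act again.
- Otherwise run the $k$-th cycle of Step 4. On reaching $a_k>0$, take the action prescribed on $S_N$ and continue with the band strategy. The martingale argument above, with $L_k$ in place of $v$, gives the payoff $R(x_k)+L_k(x_k)$.

From $x$, wait until exit from $(\bar s,x_k)$. Use this strategy at $x_k$, and the band strategy at $\bar s$. If exception 1 also holds, replace the target $0$ as above. Since $v(x_k)/\psi(x_k)\to A_{N+1}$, the loss caused by $x_k$ is at most $(\psi(x)/\psi(x_k))\,o(\psi(x_k))$, which tends to $0$.

## 6. Proof of Theorem 3

For every line $L$ we have $\mathcal Lu_L=-r\theta$. Therefore
$$\theta\ge u_L\ \text{ at local maxima of }u_L,\qquad \theta\le u_L\ \text{ at local minima of }u_L. \tag{11}$$

**Finiteness.** Let $L$ have slope greater than $\kappa$ and nonnegative intercept. Then $u_L\to\infty$ at infinity. We claim that $u_L$ is eventually nondecreasing.

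If not, arbitrarily far to the right there is a local minimum of $u_L$ lying between two strictly higher local maxima. By (11), $\theta$ strictly falls and then strictly rises there. This contradicts its eventual monotonicity.

Now let $\kappa<s<\infty$, and let $u_{s\psi}$ be nondecreasing on $[p,\infty)$. By uniform continuity of $g$ on $[0,p]$, increasing $s$ makes $u_{s\psi}(x)\ge u_{s\psi}(y)-c(y)$ hold for $0\le y<x\le p$. It then holds for all $y<x$, so $A^\circ<\infty$. The converse is (9).

**Counting components.** A point $p\in S_n$ is a local minimum of $u$, and hence of $u_L$ for a tangent $L$ of $v$ at $p$. So
$$\theta\le u\quad\text{on }S. \tag{12}$$

Let $(a,p)$ be a bounded component of $I\setminus S$. By construction, $u$ exceeds $u(p)$ somewhere inside it, and $u(a)\le u(p)$ if $a>0$. If $a>0$, then (11) and (12) give a point $y\in(a,p)$ with
$$\theta(y)>u(p)\ge\max\{\theta(a),\theta(p)\}.$$

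If $a=0$ and $0$ is inaccessible, there is still a point $y<p$ with $\theta(y)>u(p)\ge\theta(p)$. Otherwise $\mathcal L(u-u(p))\ge0$ on $(0,p)$. The transform of $u-u(p)$ would be convex and would vanish at both ends, because $u$ is bounded near $0$ and $\varphi(0+)=\infty$. This would force $u\le u(p)$ on $(0,p)$, which is false.

So each of these components contains a strict fall of $\theta$, and consecutive falls are separated by a strict rise. Each fall overlaps one of the $m$ exceptional intervals, and no such interval overlaps two of the falls. There are therefore at most $m$ of these components. If $0$ is accessible, the component adjacent to $0$ may add one. The bound on $N$ follows because each $(\alpha_n,\beta_n)$ is a bounded component.

**The last slope.** Suppose $\kappa<s<A_{N+1}$, and take the cycles of Step 4, with $s_k>s$ and $x_k\to\infty$. Put $L=s\psi+B_{\beta_N,\lambda_N}(s)\varphi$. By (3), $B_k\le B_{\beta_N,\lambda_N}(s)$, so $L_k-L$ is nondecreasing.

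Choose $p$ such that $u_L$ is nondecreasing on $[p,\infty)$. Then so is $u_{L_k}$, which forces $y_k<p$. Lemma 8(a) and (6), with a limit if $y_k=0$, give
$$s\psi(x_k)-g(x_k)\le u_{L_k}(x_k)=u_{L_k}(y_k)-c(y_k)\le u(p).$$
The left side tends to infinity, a contradiction. So $A_{N+1}=\kappa$.

**Sharpness.** Take
$$dX=X\,dt+\sqrt2\,X\,dW,\qquad r=1,\qquad K(x)=x,\qquad c=\sqrt3-\pi/3,\qquad\lambda_0=-\infty.$$
In the variable $t=\log x$ we have $\mathcal L=\partial_t^2-1$. So $\psi=x$, $\varphi=1/x$, $\mathcal LK=0$ and $\theta=h$.

With $\nu=\sqrt3/2$, define the $C^2$ function
$$\omega(t)=\begin{cases}t/2-\cos t,&t\ge\pi/6,\\ \omega(\pi/6)+\big(e^{\nu(t-\pi/6)}-1\big)/\nu,&t<\pi/6.\end{cases}$$
It increases except on the intervals $[7\pi/6,11\pi/6]+2\pi j$, $j\ge0$. On each of these it falls by exactly $c$. Its successive local minimum values increase by $\pi$.

The function $\vartheta=\omega-\omega''$ increases for $t\le\pi/6$, since $\nu<1$. Afterwards it equals $t/2-2\cos t$. It has one interval of decrease per period, and that interval contains the local minimum point of $\omega$.

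Let $\ell$ be continuous, with $\ell(t)=t$ for $t\le0$. Let it have slope $1$, except that it rests for one unit at each of the first $m-1$ local minimum points of $\omega$, and forever at the $m$-th. Put
$$u_0(x)=\omega(\ell(\log x)),\qquad h(x)=\vartheta(\ell(\log x)).$$
Then $h$ is bounded and continuous, and satisfies the hypothesis of the theorem with this $m$. The function $u_0$ is bounded, $C^1$ and piecewise $C^2$.

For $f=u_0+g$, we have $\mathcal Lf=-\sqrt3/2$ on the $m$ rest intervals and $\mathcal Lf=0$ elsewhere. So $\hat f$ is concave. Also $\hat f(0+)=0$ and $f/\psi\to1$, so $f$ is excessive. Since $u_0$ never falls by more than $c$, $f$ is a supersolution.

Harvesting from each rest interval to the preceding local maximum of $u_0$ has zero $f$-defect. The martingale argument of Section 5 shows that this strategy earns $R+f$. Hence $v=f$.

The rest intervals lie in $S$, because $v$ is nowhere locally a line on them. The function $u=u_0$ takes $m$ distinct values on them. So $N\ge m$, and hence $N=m$. $\square$

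## 7. Proof of Theorem 4

**(a)** By Theorem 3, there is at most one bounded component, $N\le1$, and $A_{N+1}=\kappa$. Suppose $(a,\infty)$ is a component with $a>0$. Then $u>u(a)$ on it.

If $\theta\le u(a)$ on $(a,\infty)$, the transform of $u-u(a)$ is convex there, zero at $F(a)$, and positive afterwards. This gives $\liminf_{x\to\infty}u/\psi>0$. But
$$\liminf_{x\to\infty}u/\psi=\kappa-\limsup_{x\to\infty}g/\psi=0.$$
So $\theta(y)>u(a)\ge\theta(a)$ for some $y>a$. A bounded component would give a strict fall of $\theta$ before this rise, contrary to unimodality. Hence there is at most one component, and (a) follows from Theorem 1.

**(b)** By (9), every tangent of $v$ is a defining line of $M_{0,\lambda_0,\kappa}$. So $u\ge U$. Equality holds exactly when that envelope is a supersolution, that is, when $c\ge c^*$.

If $c<c^*$, this excludes $N=0$. If $c>c^*$, then $u=U$ has no fall of size $c$, even from $0+$, which excludes $N=1$.

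**(c)** Put $\bar\theta=\theta(\xi)$. The transform of $g+\bar\theta$ is concave, vanishes at $0+$, and has asymptotic slope $\kappa\ge0$. So $g+\bar\theta$ is a supersolution, and $\lambda_0\le u\le\bar\theta$. If $N=1$, then $\lambda_1\le\bar\theta-c$. Thus $u<\bar\theta$ on $S$, and (12) gives $\xi\in(\alpha,\beta)$.

Fix a nondegenerate compact interval in $(0,\xi)$ and another in $(\xi,\infty)$. On both, $\theta\le\bar\theta-\eta$ for some $\eta>0$. Suppose one of them lies in $(\alpha,\beta)$, and let $z$ be its midpoint and $\tau$ its exit time. Dynkin's formula gives
$$\lambda_0\le u(z)\le\bar\theta-\eta\,\mathbb E_z[1-e^{-\Lambda_\tau}].$$
This fails when $\lambda_0$ is close enough to $\bar\theta$, uniformly in $c$. So $0<\alpha<\xi<\beta<\infty$.

For $c>\bar\theta-\lambda_0$ we must have $N=0$. Hence $U(\xi)>\lambda_0$, and $U=\lambda_0$ outside a compact interval. So $c^*=\max U-\lambda_0\in(0,\infty)$. Finally, for $c<c^*$,
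$$\lambda_1\ge\sup u-c\ge\max U-c>\lambda_0.\qquad\square$$

**Both regimes of (c) occur in the model of [LZ].** That model requires $\lambda_0=h(0)/r(0)-c$. Suppose $b(0)>0$, as for $dX=(1-X)\,dt+X\,dW$, where $0$ is an entrance boundary. Let $\chi$ be smooth and compactly supported in $[0,\infty)$, with $\chi(x)=\mu x$ near $0$. Replacing $(K,h)$ by $(K+\chi,\,h-\mathcal L\chi)$ replaces $R$ by $R+\chi$. This leaves $g$ and $\theta$ unchanged and shifts $h(0)$ by $-\mu b(0)$. So every pair $(\lambda_0,c)\in\mathbb R\times(0,\infty)$ can be realised.
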